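\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\G{{\mathbf G}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Product measures with prescribed multifractal spectra]{Product measures with prescribed multifractal spectra:\\ a short proof of Barral's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral proved that every function meeting the necessary conditions to be the $L^q$-spectrum of a compactly supported measure on $\R^d$ is the $L^q$-spectrum of an exact dimensional, homogeneously multifractal measure which obeys the multifractal formalism. We give a short proof. The measure is a single explicit infinite product, and its $L^q$-spectrum is computed directly.

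The same construction prescribes the Hausdorff and packing spectra jointly and, with another choice of scales, yields non-concave lower Hausdorff spectra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main statements}

\subsection{The inverse problem for the $L^q$-spectrum}
Let $\mu$ be a positive, finite, compactly supported Borel measure on $\R^d$, and write $B(x,r)$ for the closed Euclidean ball. For $x\in\supp(\mu)$, the local dimensions $\underline d(\mu,x)$ and $\overline d(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0^+$. For $\alpha\le\beta$ in $\R\cup\{\infty\}$, they define the level sets
\begin{gather*}
\underline E(\mu,\alpha)=\{x:\underline d(\mu,x)=\alpha\},\qquad \overline E(\mu,\alpha)=\{x:\overline d(\mu,x)=\alpha\},\\
E(\mu,\alpha,\beta)=\underline E(\mu,\alpha)\cap\overline E(\mu,\beta),\qquad E(\mu,\alpha)=E(\mu,\alpha,\alpha).
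\end{gather*}
Hausdorff and packing dimensions are denoted $\dim_H$ and $\dim_P$, and equal $-\infty$ for the empty set. The measure is \emph{exact dimensional} with dimension $D$ if it is carried by $E(\mu,D)$. It is \emph{homogeneously multifractal} (HM) if its lower Hausdorff spectrum $\alpha\mapsto\dim_H\underline E(\mu,\alpha)$ is also that of the restriction $\mu_{|B}$, for every closed ball $B$ whose interior meets $\supp(\mu)$.

An \emph{$r$-packing} is a family of disjoint balls $B(x_i,r)$ centered in $\supp(\mu)$. Taking suprema over all $r$-packings, the $L^q$-spectrum of $\mu$ is
$$
\tau_\mu(q)=\liminf_{r\to0^+}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r}\qquad(q\in\R),
$$
and $\overline\tau_\mu(q)$ is the corresponding upper limit.

The domain of a function is the set where it exceeds $-\infty$. For $\tau$ defined on $\R$ and $f$ defined on $\R\cup\{\infty\}$, the concave conjugates are
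$$
\tau^*(\alpha)=\inf_{q\in\dom\tau}\big(q\alpha-\tau(q)\big),\qquad f^*(q)=\inf_{\alpha\in\dom f}\big(q\alpha-f(\alpha)\big),
$$
where $0\cdot\infty=0$ and only $q\le0$ is allowed in $\tau^*(\infty)$. Call $\tau:\R\to\R\cup\{-\infty\}$ \emph{admissible} if it is concave and non-decreasing, $\tau(1)=0$, $\tau(0)\ge-d$, its domain is $\R$ or $\R_+$, and $\tau^*\ge0$ on $\dom\tau^*$. These are the conditions necessary for an $L^q$-spectrum listed in \cite[Proposition 1.1]{B}. Our purpose is to give a short proof of the following converse, which is Theorem~1.1 of \cite{B}.

\begin{thm}\label{main}
Let $\tau$ be admissible and $D\in[\tau'(1^+),\tau'(1^-)]$. There is an (HM) probability measure $\mu$ on $[0,1]^d$, exact dimensional with dimension $D$, such that $\tau_\mu=\overline\tau_\mu=\tau$ and, for all $\alpha\in\R\cup\{\infty\}$,
$$
\dim_HE(\mu,\alpha)=\dim_PE(\mu,\alpha)=\dim_H\underline E(\mu,\alpha)=\dim_H\overline E(\mu,\alpha)=\tau^*(\alpha).
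$$
\end{thm}

The proof in \cite{B} extracts typical cubes from pairs of Bernoulli measures and concatenates them, each step being repeated a recursively chosen number of times. It then determines the large deviations spectra, deduces $\tau_\mu$ from them, and obtains exact dimensionality from moment estimates. Barral and Seuret \cite{BS} later treated the case where $\tau(0)=-d$ and $\dom\tau^*$ is a compact subset of $(0,\infty)$. They concatenate pieces of Bernoulli products whose probability vectors have about $2^{N\tau^*(\alpha)}$ entries of order $2^{-N\alpha}$. Their measures are also fully supported and almost doubling; we do not seek these properties. Related results in dimension one are due to Buczolich and Seuret \cite{BuS}.

Here is the idea of our proof. At step $n$, for each of at most $n$ exponents $\alpha$, every cube receives about $2^{n\tau^*(\alpha)}$ children of relative size about $2^{-n}$ and relative mass about $2^{-n\alpha}$. The scale after $n$ steps is roughly $2^{-n^2/2}$, so ``about'' may hide any power of $n$. This freedom pays for the normalization, for gaps between the children, and for a factor $n^3$ in favor of $D$, which gives exact dimensionality at once. Capping the exponents at $d+\sqrt n$ makes every single step negligible. Hence no step has to be repeated, intermediate scales need no analysis, and unbounded or infinite exponents need no separate construction.

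Prescribing the weights directly is the idea of \cite{BS}. From \cite{B} we keep the growing finite sets of exponents, the finite substitute for $\infty$, the bias toward $D$ (used there for non-concave spectra), the auxiliary Cantor sets, and the alternation of two spectra in Section~\ref{sec4}. The upper bounds follow the classical moment argument of \cite{BMP}. No result of these papers is assumed: we only use the mass distribution principle and, in Section~\ref{sec4}, Fenchel duality.

\subsection{Further statements, and comments}
The construction also yields the finer results of \cite{B}. Let $\mathcal F(d)$ be the set of upper semi-continuous functions $f:\R\cup\{\infty\}\to[0,d]\cup\{-\infty\}$ such that $f(\alpha)\le\alpha$ for all $\alpha$ and the set $\Fix(f)$ of fixed points is non-empty. Their domains are closed subsets of $[0,\infty]$. Let $\mathcal C(d)$ consist of those $f\in\mathcal F(d)$ whose domain is an interval and which are concave on $\R\cap\dom f$.

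For $U\subset\R\cup\{\infty\}$, let $M(U,r)$ be the largest cardinality of an $r$-packing all of whose balls satisfy $\log\mu(B)/\log r\in U$. For a closed interval $C\subset[0,\infty]$, possibly a point, set
$$
\underline f^{\rm LD}_\mu(C)=\inf_{U\supset C,\ U\text{ open}}\ \liminf_{r\to0^+}\frac{\log M(U,r)}{-\log r},
$$
and define $\overline f^{\rm LD}_\mu(C)$ with an upper limit. These are the large deviations spectra of $\mu$.

\begin{thm}\label{joint}
Let $f\le g$ belong to $\mathcal C(d)$ and let $D\in\Fix(f)$. There is a probability measure $\mu$ on $[0,1]^d$, exact dimensional with dimension $D$, with the following properties.
\begin{enumerate}
\item $\overline\tau_\mu=f^*$, $\tau_\mu=g^*$, $\overline\tau_\mu^*=f$ and $\tau_\mu^*=g$.
\item $\underline f^{\rm LD}_\mu(C)=\max_Cf$ and $\overline f^{\rm LD}_\mu(C)=\max_Cg$ for every closed interval $C\subset[0,\infty]$.
\item Let $0\le\alpha\le\beta\le\infty$ and let $(E,P,C)$ be one of the triples
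\begin{gather*}
\big(E(\mu,\alpha,\beta),\{\alpha,\beta\},[\alpha,\beta]\big),\\
\big(\underline E(\mu,\alpha),\{\alpha\},[\alpha,\infty]\big),\qquad\big(\overline E(\mu,\alpha),\{\alpha\},[0,\alpha]\big).
\end{gather*}
Then $\dim_HE=\min(\min_Pg,\max_Cf)$, and $\dim_PE=\max_Cg$ if $E\ne\emptyset$.
\item If $B$ is a closed ball whose interior meets $\supp(\mu)$, then (1)--(3) persist when level sets are intersected with $B$ and packings are centered in $B\cap\supp(\mu)$.
\end{enumerate}
\end{thm}

This is Theorem~1.4 of \cite{B}, and the case $f=g$ is Theorem~1.3 there. By Proposition~\ref{dual} below, $\mathcal C(d)$ is exactly the set of conjugates of admissible functions. The next statement corresponds to Theorems~1.2 and~1.5 of \cite{B}.

\begin{thm}\label{lower}
Let $f\in\mathcal F(d)$ and $D\in\Fix(f)$. There is a probability measure $\mu$ on $[0,1]^d$, exact dimensional with dimension $D$, such that $\dim_H\underline E(\mu,\alpha)=f(\alpha)$ for all $\alpha$. Moreover, $\dim_HE(\mu,\alpha)=\alpha$ if $\alpha\in\Fix(f)$, and $\underline E(\mu,\alpha)=E(\mu,\alpha,\infty)$ otherwise. These dimensions do not change when the sets are intersected with a closed ball whose interior meets $\supp(\mu)$.
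\end{thm}

\begin{rem}
In Theorem~\ref{main}, homogeneity is proved for the restrictions $\mu_{|B}$ themselves, points of $\partial B$ included. In Theorem~\ref{lower} we only claim it for intersections with $B$, which is the form established in \cite[Section 3]{B}.

Property (4) of Theorem~\ref{joint} is worded in \cite{B} in terms of $\mu_{|B}$, but it has to be understood as above, since the literal version can fail for every $\mu$. Indeed, take $d=1$ and $f=g$ with domain $\{D\}$, $0<D<1$. A measure satisfying (3) has no atom, and its support $K$ is perfect and nowhere dense. For each $k\ge1$, the set of $x\in K$ such that $\mu([x-r,x])<r^k$ for some $r\in(0,1/k)$ is open in $K$. It contains the points isolated from the left, which form a countable dense subset of $K$. By Baire's theorem, some $b\in K$ not isolated from the left lies in all these sets. For $B=[b-1,b]$ we get $b\in\overline E(\mu_{|B},\infty)$, whereas (3) would make this set empty.
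\end{rem}

Section~\ref{sec2} defines the measures and Section~\ref{sec3} proves Theorem~\ref{main}. Sections~\ref{sec4} and~\ref{sec5}, which are not needed for that theorem, prove Theorems~\ref{joint} and~\ref{lower}. Two standard dimension estimates are recalled in Section~\ref{sec6}.

\section{Notations, and a family of product measures}\label{sec2}

The data are two functions $f\le g$ from $\R\cup\{\infty\}$ to $[0,d]\cup\{-\infty\}$, bounded above by the identity and having a common fixed point $D$; a sequence $(h_n)_{n\ge1}$ with values in $\{f,g\}$; and integers $N_n\ge n$. For Theorem~\ref{main}, simply $h_n=f=g=\tau^*$ and $N_n=n$.

Put $L_n=N_1+\dots+N_n\ge n^2/2$ and, for a real sequence $y$,
$$
\av y_n=\frac1{L_n}\sum_{j=1}^nN_jy_j.
$$
All $O$ and $o$ estimates are uniform in the points and cubes involved.

\subsection{The weights}
By separability, there is a sequence $(a_j)_{j\ge1}$ in $[0,\infty]$, with $a_1=D$, such that for $h\in\{f,g\}$ the points $(a_j,h(a_j))$, $a_j\in\dom h$, are dense in the graph of $h$ over its domain. Let $A_n(h)=\{a_1,\dots,a_n\}\cap\dom h$ and $A_n=A_n(h_n)$. Thus
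\begin{equation}\label{approx}
\text{each }\alpha\in\dom h\text{ is a limit of points }\alpha_n\in A_n(h)\text{ with }h(\alpha_n)\to h(\alpha).
\end{equation}
For $\alpha\in A_n$ set $[\alpha]_n=\min(\alpha,d+\sqrt n)$, so that $h_n(\alpha)\le[\alpha]_n$, and
$$
k_n(\alpha)=2^{d(1+\lfloor N_nh_n(\alpha)/d\rfloor)},\qquad
w_n(\alpha)=\begin{cases}n^3\,2^{-N_nD}&\text{if }\alpha=D,\\ 2^{-N_n[\alpha]_n}&\text{otherwise.}\end{cases}
$$
The product $k_n(\alpha)w_n(\alpha)$ lies in $[n^3,2^dn^3]$ if $\alpha=D$, and is at most $2^d$ otherwise. So $Z_n=\sum_{\alpha\in A_n}k_n(\alpha)w_n(\alpha)$ lies in $[n^3,2^{d+1}n^3]$, and $p_n(\alpha)=w_n(\alpha)/Z_n$ satisfies
\begin{gather}
k_n(\alpha)=2^{N_nh_n(\alpha)+O(1)},\qquad p_n(\alpha)=2^{-N_n[\alpha]_n+O(\log2n)},\label{weights}\\
\sum_{\alpha\ne D}k_n(\alpha)p_n(\alpha)\le2^dn^{-2}.\label{bias}
\end{gather}

\subsection{Construction of $\mu$ and of the auxiliary measures}
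Let $m_n=n2^{N_n+2}$ and $b_n=2m_n-1$. A \emph{site} of step $n$ is a vector $i\in\{0,\dots,m_n-1\}^d$; it represents the subcube $b_n^{-1}(2i+[0,1]^d)$ of $[0,1]^d$. Since $m_n^d\ge\sum_\alpha k_n(\alpha)$, we can allot to the exponents $\alpha\in A_n$ disjoint sets of $k_n(\alpha)$ sites, said to be of \emph{type} $\alpha$. For now the allotment is arbitrary.

Start from $\G_0=\{[0,1]^d\}$, with mass $1$. To get $\G_n$, reproduce the allotted subcubes of step $n$ in each cube of $\G_{n-1}$ by homothety, and give a child of type $\alpha$ the fraction $p_n(\alpha)$ of the mass of its parent. This defines a probability measure $\mu$ with support $K=\bigcap_n\bigcup_{Q\in\G_n}Q$. It has no atom, because $k_n(\alpha)\ge2$. The cubes of $\G_n$ have side
$$
r_n=(b_1\cdots b_n)^{-1}=2^{-L_n(1+o(1))},
$$
and their mutual distances are at least $r_n$.

For $x\in K$, let $Q_n(x)$ be the cube of $\G_n$ containing $x$, let $\alpha_n(x)$ be its type, and set
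$$
u_n(x)=[\alpha_n(x)]_n,\qquad v_n(x)=h_n(\alpha_n(x)).
$$
The sequences $u_n(x)$ and $\alpha_n(x)$ have the same limit points in $[0,\infty]$. For $Q\in\G_n$ put $e(Q)=-L_n^{-1}\log_2\mu(Q)$, and write $e_n(x)=e(Q_n(x))$.

Given $\widehat\alpha=(\alpha_n)\in\prod_nA_n$, let $K_{\widehat\alpha}=\{x\in K:\alpha_n(x)=\alpha_n\text{ for all }n\}$. Let $\nu_{\widehat\alpha}$ be the probability measure on $K_{\widehat\alpha}$ which, at step $n$, shares mass equally among the children of type $\alpha_n$. By \eqref{weights}, for $x\in K$ and $x\in K_{\widehat\alpha}$ respectively,
\begin{equation}\label{mass}
e_n(x)=\av{u(x)}_n+o(1),\qquad \nu_{\widehat\alpha}(Q_n(x))=2^{-L_n(\av{v(x)}_n+o(1))}.
\end{equation}
By \eqref{bias} and the Borel--Cantelli lemma,
\begin{equation}\label{BC}
\text{for $\mu$-almost every $x$,}\quad\alpha_n(x)=D\text{ for all large }n.
\end{equation}

\subsection{Homogeneity}\label{hom}
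The restrictions of $\mu$ to the cubes of $\G_m$ are translates of one another, up to constant factors, and these cubes are separated. Hence the traces of a level set on them are translates of one another, and each has the same dimensions as the whole set. Likewise, for $r<r_m$, an $r$-packing splits into $\#\G_m$ packings, each of which can be translated into a given cube of $\G_m$; this multiplies the masses by constants only.

A ball $B$ whose interior meets $K$ contains a cube of some $\G_m$ in its interior. So the dimensions of the level sets are unchanged by intersection with $B$ or with its interior. The $L^q$ and large deviations spectra are also unchanged if packings are centered in $B\cap K$.

\section{Prescription of the $L^q$-spectrum: Proof of Theorem~\ref{main}}\label{sec3}

\subsection{Choice of the data}\label{data}
Let $f=\tau^*$. Taking $q=0$ and $q=1$ in its definition gives $f\le d$ and $f(\alpha)\le\alpha$, and $f\ge0$ on its domain by assumption. If $q$ is interior to $\dom\tau$ and $\alpha\in[\tau'(q^+),\tau'(q^-)]$, then $f(\alpha)=q\alpha-\tau(q)$ by concavity. In particular $f(D)=D$. We also have
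\begin{equation}\label{bidual}
f^*=\tau.
\end{equation}
Indeed, $q\alpha-f(\alpha)\ge\tau(q)$ for all $q\in\R$ and $\alpha\in\dom f$, and we have just seen that equality is attained when $q$ is interior to $\dom\tau$. In the remaining case, $\dom\tau=\R_+$ and $q\le0$, it is attained at $\alpha=\infty$, since $f(\infty)=-\tau(0)$.

We take $h_n=f=g$ and $N_n=n$. We require only that the $2^d$ corner sites $\{0,m_n-1\}^d$ be allotted at each step, which is possible since $k_n(D)\ge2^d$. The three propositions below use $N_n=n$ but hold for any $(h_n)$; they will serve again in Section~\ref{sec4}.

\subsection{Reduction to cubes}
\begin{pro}\label{cubes}
For small $r$, define $n$ by $r_{n+1}\le2r<r_n$, so that $r=2^{-L_n(1+o(1))}$.
\begin{enumerate}
\item $\mu(B(x,r))=2^{o(L_n)}\mu(Q_n(x))$ for $x\in K$, and the same holds for $\nu_{\widehat\alpha}$ on $K_{\widehat\alpha}$.
\item An $r$-packing has at most $2^{o(L_n)}$ centers in each cube of $\G_n$. Any choice of one point of $K$ in each of these cubes gives an $r$-packing.
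\item For $x\in K$, the limit points of $(e_n(x))_n$ form the interval $[\underline d(\mu,x),\overline d(\mu,x)]$.
\end{enumerate}
\end{pro}
\begin{proof}
For small $r$ we have $Q_{n+2}(x)\subset B(x,r)$ and $K\cap B(x,r)\subset Q_n(x)$. In two steps, a cube of $\G_n$ produces $2^{O(n)}$ descendants, each having at least the fraction $2^{-O(n^{3/2})}$ of its mass, whereas $L_n\sim n^2/2$. This gives (1). It also gives (2), as a cube of $\G_{n+2}$ contains at most one center and the cubes of $\G_n$ are more than $2r$ apart.

By (1), the two local dimensions are the lower and upper limits of $e_n(x)$. Since $e_n(x)=O(\sqrt n)$ and $L_{n+1}e_{n+1}(x)=L_ne_n(x)+O(n^{3/2})$, we have $e_{n+1}(x)-e_n(x)\to0$, whence (3).
\end{proof}

By \eqref{mass}, the local dimensions of $\mu$ at $x$ are thus the lower and upper limits of $\av{u(x)}_n$, and those of $\nu_{\widehat\alpha}$ are the lower and upper limits of $\av{v(x)}_n$. The sequences $u$ and $v$ do not depend on $x\in K_{\widehat\alpha}$, so the mass distribution principle (Section~\ref{sec6}) gives
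\begin{equation}\label{LB}
\begin{gathered}
K_{\widehat\alpha}\subset E\big(\mu,\liminf\av u_n,\limsup\av u_n\big),\\
\dim_HK_{\widehat\alpha}\ge\liminf\av v_n,\qquad\dim_PK_{\widehat\alpha}\ge\limsup\av v_n.
\end{gathered}
\end{equation}
Moreover, by \eqref{BC}, $\mu$ is exact dimensional with dimension $D$.

\subsection{The $L^q$-spectrum}
For $q\in\R$, set
$$
\tau_n(q)=-\frac1{L_n}\log_2\sum_{Q\in\G_n}\mu(Q)^q,\qquad t_j(q)=\min_{\alpha\in A_j}\big(q[\alpha]_j-h_j(\alpha)\big).
$$
\begin{pro}\label{Lq}
We have $\tau_\mu=\liminf\tau_n$, $\overline\tau_\mu=\limsup\tau_n$ and $\tau_n(q)=\av{t(q)}_n+o(1)$. For $h\in\{f,g\}$, $t_j(q)$ tends to $h^*(q)$ as $j\to\infty$ with $h_j=h$.
\end{pro}
\begin{proof}
The first two equalities follow from Proposition~\ref{cubes}(1)(2). The third follows from \eqref{weights} and $\#A_j\le j$, which give
$$
\sum_{Q\in\G_n}\mu(Q)^q=\prod_{j=1}^n\sum_{\alpha\in A_j}k_j(\alpha)p_j(\alpha)^q=\prod_{j=1}^n2^{-jt_j(q)+O(\log2j)}.
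$$
Now let $j\to\infty$ with $h_j=h$. By \eqref{approx}, $\limsup t_j(q)\le q\alpha-h(\alpha)$ for every $\alpha\in\dom h$, so $\limsup t_j(q)\le h^*(q)$. Conversely, $q[\alpha]_j-h(\alpha)\ge h^*(q)$ unless $q>0$ and $[\alpha]_j<\alpha$. In that case this term is at least $q\sqrt j-d$, which tends to $\infty$.
\end{proof}

For our data, \eqref{bidual} shows that $\tau_n\to\tau$ pointwise. Hence $\tau_\mu=\overline\tau_\mu=\tau$.

\subsection{Dimensions of the level sets}
\begin{pro}\label{UB}
Let $\sigma$ be admissible and let $\mathcal N\subset\N$ be an infinite set along which $\liminf\tau_n\ge\sigma$ pointwise. Let $C\subset[0,\infty]$ be closed and non-empty.
\begin{enumerate}
\item For every real $s>\sup_C\sigma^*$ there is an open set $U\supset C$ such that $\#\{Q\in\G_n:e(Q)\in U\}\le2^{sL_n}$ for all large $n\in\mathcal N$.
\item The points $x$ such that $(e_n(x))_{n\in\mathcal N}$ has a limit point in $C$ form a set of Hausdorff dimension at most $\sup_C\sigma^*$.
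\item If $\mathcal N=\N$, the points $x$ such that all the limit points of $(e_n(x))_n$ lie in $C$ form a set of packing dimension at most $\sup_C\sigma^*$.
\end{enumerate}
\end{pro}
\begin{proof}
Take $\sup_C\sigma^*<s'<s$ and $\alpha\in C$. The definition of $\sigma^*(\alpha)$ provides $q\in\dom\sigma$ (with $q\le0$ if $\alpha=\infty$) and an open neighborhood $U_\alpha$ of $\alpha$ such that $q\beta-\sigma(q)<s'$ for all finite $\beta\in U_\alpha$. Each $Q\in\G_n$ with $e(Q)\in U_\alpha$ has $\mu(Q)^q\ge2^{-L_n(s'+\sigma(q))}$. So the number of these cubes is at most
$$
2^{L_n(s'+\sigma(q)-\tau_n(q))}\le2^{L_n(s'+o(1))}\qquad(n\in\mathcal N).
$$
Covering the compact set $C$ by finitely many $U_\alpha$ gives (1).

A point as in (2) has $e_n(x)\in U$ for infinitely many $n\in\mathcal N$, and a point as in (3) has $e_n(x)\in U$ for all large $n$. Both bounds follow from the covering estimate of Section~\ref{sec6}. If $\sigma^*=-\infty$ on $C$, taking $s<0$ shows that the sets are empty.
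\end{proof}

Apply this with $\sigma=\tau$, $\mathcal N=\N$ and $C=\{\alpha\}$. By Proposition~\ref{cubes}(3), we get $\dim_PE(\mu,\alpha)\le f(\alpha)$ and
\begin{equation}\label{between}
\dim_H\{x\in K:\underline d(\mu,x)\le\alpha\le\overline d(\mu,x)\}\le f(\alpha)
\end{equation}
(both are trivial for $\alpha<0$). These are all the upper bounds in Theorem~\ref{main}.

For the lower bounds, let $\alpha\in\dom f$ and take $\widehat\alpha$ as in \eqref{approx}. On $K_{\widehat\alpha}$ we have $u_n\to\alpha$ and $v_n\to f(\alpha)$, so \eqref{LB} yields $\dim_HE(\mu,\alpha)\ge f(\alpha)$.

\subsection{$\mu$ is (HM)}
Let $B$ be a closed ball, with center $c$, whose interior meets $K$. In this interior $\mu$ and $\mu_{|B}$ have the same local dimensions, so $\dim_H\underline E(\mu_{|B},\alpha)\ge f(\alpha)$ by Section~\ref{hom}. The reverse inequality follows from \eqref{between} once we show that
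\begin{equation}\label{bdry}
\underline d(\mu,x)\le\underline d(\mu_{|B},x)\le\overline d(\mu,x)\qquad\text{for all }x\in\supp(\mu_{|B}).
\end{equation}
Only the second inequality, for $x\in\partial B$, needs a proof. With $\xi=c-x$ we have
$$
B=\{y:|y-x|^2\le2(y-x)\cdot\xi\}.
$$
Let $\delta_n$ be the maximum of $(y-x)\cdot\xi$ over $y\in Q_n(x)$; it is attained at a vertex $z_n$. The sequence $\delta_n$ is non-increasing and tends to $0$. It never vanishes: otherwise $B\cap Q_n(x)=\{x\}$, which is impossible because $x\in\supp(\mu_{|B})$ and $\mu$ has no atom. So $\delta_n>\delta_{n+1}$ for infinitely many $n$.

Now $\delta_n-\delta_{n+1}$ is a combination of the numbers $|\xi_1|r_{n+1},\dots,|\xi_d|r_{n+1}$ with non-negative integer coefficients. For these $n$, therefore, $\delta_n\ge\kappa r_{n+1}$, where $\kappa$ is the least non-zero $|\xi_l|$. As the corner sites are allotted, $Q_n(x)$ contains a cube $Q'\in\G_{n+2}$ with vertex $z_n$. Every $y\in Q'$ satisfies
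$$
(y-x)\cdot\xi\ge\kappa r_{n+1}-\sqrt d\,|\xi|\,r_{n+2}\qquad\text{and}\qquad|y-x|^2\le d\,r_n^2.
$$
Both $r_{n+2}$ and $r_n^2$ are $o(r_{n+1})$, so $Q'\subset B$ when $n$ is large. Thus, for infinitely many $n$,
$$
\mu_{|B}\big(B(x,\sqrt d\,r_n)\big)\ge\mu(Q')=2^{o(L_n)}\mu(Q_n(x)).
$$
This proves \eqref{bdry}, and Theorem~\ref{main}.\qed

\section{Joint prescription of Hausdorff and packing spectra: Proof of Theorem~\ref{joint}}\label{sec4}

\subsection{Duality}
\begin{pro}\label{dual}
The map $\tau\mapsto\tau^*$ is a bijection from the admissible functions onto $\mathcal C(d)$, with inverse $f\mapsto f^*$.
\end{pro}
\begin{proof}
Let $\tau$ be admissible. On $\R$, $f=\tau^*$ is concave and upper semi-continuous. If $\dom\tau=\R$, then $\dom f$ is bounded, since $f(\alpha)\le-\alpha-\tau(-1)$. If $\dom\tau=\R_+$, then $f$ is non-decreasing on $\R\cup\{\infty\}$. In both cases Section~\ref{data} gives $f\in\mathcal C(d)$ and $f^*=\tau$.

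Conversely, let $f\in\mathcal C(d)$. Then $f^*$ is concave and non-decreasing, $f^*(1)=0$, $f^*(0)\ge-d$, and $\dom f^*$ is $\R$ or $\R_+$. It remains to see that $f^{**}=f$. Let $\varphi$ be the conjugate of $f_{|\R}$. A proper concave upper semi-continuous function on $\R$ equals its biconjugate \cite[Theorem 12.2]{R}, so $\varphi^*=f$ on $\R$.

If $\infty\notin\dom f$, then $f^*=\varphi$ is finite everywhere and we are done. Otherwise $f$ is concave and non-negative on a half-line, hence non-decreasing, and $f(\infty)=\max f$ by semi-continuity. Then $f^*=\varphi$ except perhaps at $0$, where $f^*(0)=-f(\infty)\le\varphi(0)=\varphi(0^+)$. Hence $f^{**}=\varphi^*=f$ on $\R$, and $f^{**}(\infty)=f(\infty)$.
\end{proof}

\subsection{Choice of the data, and $L^q$-spectra}
Keep $N_n=n$. Put $n_0=0$ and $n_j=2^{2^j}$ for $j\ge1$. Give the integers of $(n_{j-1},n_j]$ the \emph{color} $j\bmod4$, and let $\mathcal N_i=\{n_j:j\ge1,\ j\equiv i\bmod4\}$. Take $h_n=f$ if $n$ has color $0$, and $h_n=g$ otherwise. Exact dimensionality was obtained in Section~\ref{sec3}, and property (4) in Section~\ref{hom}.

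Suppose that $y_n=O(\sqrt n)$ and that, for each $i$, $y_n$ tends to some $c_i\in[-\infty,\infty]$ along the integers of color $i$. The terms of index at most $n_{j-1}$ contribute $O(n_{j-1}^{5/2}/n_j^2)=o(1)$ to $\av y_{n_j}$. Therefore
\begin{equation}\label{colors}
\av y_n\to c_i\text{ along }\mathcal N_i,\qquad\liminf\av y_n=\min_ic_i,\qquad\limsup\av y_n=\max_ic_i.
\end{equation}
Apply this to $y=t(q)$. Since $g^*\le f^*$, Proposition~\ref{Lq} gives $\tau_\mu=g^*$, $\overline\tau_\mu=f^*$, and $\tau_n\to f^*$ along $\mathcal N_0$. With Proposition~\ref{dual}, this proves (1). It also shows that Proposition~\ref{UB} applies to
\begin{equation}\label{two}
(\sigma,\mathcal N)=(g^*,\N)\qquad\text{and}\qquad(\sigma,\mathcal N)=(f^*,\mathcal N_0).
\end{equation}

\subsection{Dimensions of the level sets}\label{levels}
Let $(E,P,C)$ be as in (3). By Proposition~\ref{cubes}(3), $x\in E$ if and only if the set of limit points of $(e_n(x))_n$ contains $P$ and is contained in $C$. Proposition~\ref{UB} with the first pair in \eqref{two} gives $\dim_HE\le\min_Pg$ and $\dim_PE\le\max_Cg$. With the second pair it gives $\dim_HE\le\max_Cf$.

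For the lower bounds, take $\theta_0\in\dom f$ and $\theta_1,\theta_2,\theta_3\in\dom g$. By \eqref{approx} there is $\widehat\alpha$ such that, along color $i$, $\alpha_n\to\theta_i$ and $h_n(\alpha_n)\to\gamma_i$, where $\gamma_0=f(\theta_0)$ and $\gamma_i=g(\theta_i)$ for $i\ne0$. By \eqref{LB} and \eqref{colors},
$$
K_{\widehat\alpha}\subset E(\mu,\min_i\theta_i,\max_i\theta_i),\qquad\dim_HK_{\widehat\alpha}\ge\min_i\gamma_i,\qquad\dim_PK_{\widehat\alpha}\ge\max_i\gamma_i.
$$
We may assume that $\min(\min_Pg,\max_Cf)>-\infty$, since otherwise $E$ is empty. Let $\theta_0$ maximize $f$ on $C$, let $\{\theta_1,\theta_2\}=P$, and let $\theta_3$ maximize $g$ on $C$. Then $K_{\widehat\alpha}\subset E$, and (3) follows.

\subsection{Large deviations spectra}
By Proposition~\ref{cubes}(1), the distance between $\log\mu(B(x,r))/\log r$ and $e_n(x)$, in any metric of the compact space $[0,\infty]$, tends to $0$ uniformly. By Proposition~\ref{cubes}(2), we may therefore compute the large deviations spectra with $L_n^{-1}\log_2\#\{Q\in\G_n:e(Q)\in U\}$ in place of $\log M(U,r)/(-\log r)$. The upper bounds in (2) then follow from Proposition~\ref{UB}(1) and \eqref{two}.

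By \eqref{mass}, a set $K_{\widehat\alpha}$ meets $2^{L_n(\av v_n+o(1))}$ cubes of $\G_n$, all with $e(Q)=\av u_n+o(1)$. If $\theta\in C\cap\dom f$, choose $\alpha_n\in A_n(f)\subset A_n$ tending to $\theta$ as in \eqref{approx}. Then $u_n\to\theta$ and $v_n\ge f(\alpha_n)\to f(\theta)$, so $\underline f^{\rm LD}_\mu(C)\ge f(\theta)$. If $\theta\in C\cap\dom g$, use the sequence of Section~\ref{levels} with $\theta_0=D$ and $\theta_1=\theta_2=\theta_3=\theta$. Letting $n\to\infty$ in $\mathcal N_1$ gives $\overline f^{\rm LD}_\mu(C)\ge g(\theta)$.\qed

\section{Non-concave lower Hausdorff spectra: Proof of Theorem~\ref{lower}}\label{sec5}

\subsection{Choice of the data}
Take $h_n=f=g$ and $N_n=n!$, and include in $(a_j)$ a dense subset of $\Fix(f)$. Since $L_{n-1}\le2N_n/n$, the last step now dominates: $\av u_n=u_n+o(1)$ and $\av v_n=v_n+o(1)$.

Intermediate scales now matter, so we allot the sites by the classical device of restricting binary digits. Number the elements of $A_n$ from $0$, and let $\alpha$ have number $\rho$. As $f(\alpha)\le d$, there is a set $T\subset\{0,\dots,N_n\}$ such that
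$$
\#(T\cap[0,t])=1+\lfloor tf(\alpha)/d\rfloor\qquad(t=0,\dots,N_n).
$$
Let $W$ be the set of sums of distinct powers $2^t$, $t\in T$, including $0$. Allot to $\alpha$ the $k_n(\alpha)$ sites in $(\rho2^{N_n+2},0,\dots,0)+W^d$. Children of different types are then more than $2^{N_n}r_n$ apart.

\subsection{Local dimension estimates}
Fix $x\in K$, and omit it from $u_n$ and $v_n$. For an integer $0\le t\le N_n$, group the children of $Q_{n-1}(x)$ of type $\alpha_n(x)$ according to the value of $\lfloor2^{-t-1}i\rfloor$, where $i$ is the site and integer parts are taken coordinatewise. The groups all have the same number $2^{tv_n+O(1)}$ of members, and they lie in distinct cubes of a grid of mesh $2^{t+2}r_n$. So $K\cap B(x,2^tr_n)$ is covered by $2^d$ groups, while $B(x,4\sqrt d\,2^tr_n)$ contains the group of $x$.

Write $s=N_n-t$. By \eqref{weights} and \eqref{mass}, up to factors $2^{o(L_{n-1})}$, the radius $2^tr_n$ equals $2^{-(L_{n-1}+s)}$ and the mass of a group equals $2^{-L_{n-1}u_{n-1}-N_nu_n+tv_n}$. Consecutive radii in the family $\{2^tr_n\}$ have ratio $O(n)$, so this family suffices to compute local dimensions. Hence $\underline d(\mu,x)$ and $\overline d(\mu,x)$ are the lower and upper limits, as $n\to\infty$ with $0\le s\le N_n$, of
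$$
R_{n,s}=\frac{L_{n-1}u_{n-1}+su_n+(N_n-s)(u_n-v_n)}{L_{n-1}+s}.
$$
The same holds for $\nu_{\widehat\alpha}$ on $K_{\widehat\alpha}$, with $u$ replaced by $v$. Since $u_n\ge v_n$, we have $R_{n,s}\ge\min(u_{n-1},u_n)$. Also $R_{n,N_n}=u_n+o(1)$. Thus
\begin{equation}\label{locdim}
\underline d(\mu,x)=\liminf\alpha_n(x),\qquad\underline d(\nu_{\widehat\alpha},x)=\liminf f(\alpha_n)\quad\text{if }x\in K_{\widehat\alpha}.
\end{equation}

If $\alpha_n(x)\in\Fix(f)$ for large $n$, then $u_n=v_n$ and $R_{n,s}$ lies between $u_{n-1}$ and $u_n$. So
\begin{equation}\label{fixed}
x\in E(\mu,\alpha)\quad\text{if }\alpha_n(x)\to\alpha\text{ and }\alpha_n(x)\in\Fix(f)\text{ for large }n.
\end{equation}
With \eqref{BC}, this shows that $\mu$ is exact dimensional with dimension $D$.

If instead $\underline d(\mu,x)=\alpha<\infty$ is not a fixed point, then along a subsequence $u_n\to\alpha$ and $\limsup v_n\le f(\alpha)<\alpha$. Along it, $R_{n,0}\ge n(u_n-v_n)/2\to\infty$. Hence $\underline E(\mu,\alpha)=E(\mu,\alpha,\infty)$ for $\alpha\notin\Fix(f)$, the case $\alpha=\infty$ being trivial.

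\subsection{Lower and upper bounds}
For $\alpha\in\dom f$, take $\widehat\alpha$ as in \eqref{approx}. By \eqref{locdim} and the mass distribution principle, $K_{\widehat\alpha}\subset\underline E(\mu,\alpha)$ and $\dim_HK_{\widehat\alpha}\ge f(\alpha)$. If $\alpha\in\Fix(f)$, we can take all the $\alpha_n$ in $\Fix(f)$, and then $K_{\widehat\alpha}\subset E(\mu,\alpha)$ by \eqref{fixed}.

Conversely, let $\alpha\in\R\cup\{\infty\}$ and let $s>f(\alpha)$ be real. By semi-continuity, $f<s$ on a neighborhood $U$ of $\alpha$. By \eqref{locdim}, each $x\in\underline E(\mu,\alpha)$ has $\alpha_n(x)\in U$ infinitely often. The number of cubes of $\G_n$ whose type lies in $U$ is at most
$$
\#\G_{n-1}\cdot n\,2^{sN_n+d}=2^{L_n(s+o(1))}.
$$
The covering estimate of Section~\ref{sec6} gives $\dim_H\underline E(\mu,\alpha)\le f(\alpha)$; when $f(\alpha)=-\infty$, taking $s<0$ shows that the set is empty. The assertion on balls follows from Section~\ref{hom}.\qed

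\section{Mass distribution principle and covering estimate}\label{sec6}

The mass distribution principle is used in the following form \cite[Proposition 2.3]{F}. Let $\nu$ be a finite Borel measure on $\R^d$ and $F$ a Borel set with $\nu(F)>0$. If $\underline d(\nu,x)\ge s$ for all $x\in F$, then $\dim_HF\ge s$. If $\overline d(\nu,x)\ge s$ for all $x\in F$, then $\dim_PF\ge s$.

For the covering estimate, let $s\ge0$ and let $X_n$ be a union of at most $2^{L_n(s+o(1))}$ cubes of $\G_n$. The points lying in infinitely many $X_n$ form a set of Hausdorff dimension at most $s$, because $\sum_n2^{L_n(s+o(1))}r_n^{s'}<\infty$ for all $s'>s$. If moreover $L_{n+1}/L_n\to1$, each set $\bigcap_{n\ge m}X_n$ has upper box dimension at most $s$. The points lying in all but finitely many $X_n$ then form a set of packing dimension at most $s$.

\end{document}
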